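# Double-exponential collapse and revival of the Loschmidt echo of a chaotic wave packet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Loschmidt echo $M$ of an individual wave packet in a class of uniformly hyperbolic kicked maps, with rigorous control of exponentially small values. For a perturbation of strength $\epsilon$, the initial double-exponential decay stops when $-\ln M$ is of order $\epsilon/\hbar$. A double-exponential *revival* follows, $M\sim\exp(-{\rm constant}\times e^{-2\lambda_0t}/\hbar)$. Its exponent is set by the distance to the nearest nodal line of the classical response. For $\epsilon\gg\sqrt\hbar$ the revival halts at an exponentially small plateau. For $\epsilon\le\sqrt\hbar$ it continues up to the Ehrenfest time, but it need not restore the average. If the stretching is nonuniform, the average echo exceeds the typical one by a power of $1/\hbar$, both at the Ehrenfest time and for a while after it.

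---

Nearby orbits of a chaotic system separate exponentially, whereas unitary evolution keeps two quantum states at a fixed distance. Quantum instability is therefore sought in the response to a change of the Hamiltonian [1,2]. Its standard measure is the Loschmidt echo
$$M=|m|^2,\qquad m=\langle\psi|U_+^{-n}U_-^{n}|\psi\rangle ,\tag{1}$$
where $U_\pm$ are two slightly different evolution operators. Jalabert and Pastawski [3] found that the average echo of a narrow wave packet decays at a classical Lyapunov rate.

Silvestrov, Tworzydło, and Beenakker [4] observed that this average is carried by rare packets near certain nodal lines. A typical packet decays as a double exponential until $\tau_0=|\ln\epsilon|/2\lambda_0$, where $\epsilon$ is the strength of the perturbation and $\lambda_0$ the Lyapunov exponent. Near the nodal lines they found a subsequent increase of $M$. Their Gaussian approximation could not follow a typical packet from $\tau_0$ to the Ehrenfest time $\tau_E=|\ln\hbar|/2\lambda_0$. They argued that the typical and average echoes merge at $\tau_E$, and later reviews adopt this picture [5].

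The closest subsequent work uses the semiclassical dephasing integral [6]. From it Wang and Li [7] derived the constant in the initial decay, Eq. (8) below. Wang, Casati, Li, and Prosen [8] wrote the echo as a sum over stationary points with Gaussian weights, which they applied after $\tau_E$ and to the rare packets. For individual packets at intermediate times they found $M\propto e^{-2\lambda t}$ by truncating the Gaussian, and tested this on the discontinuous sawtooth map. These derivations do not bound their errors. The rigorous treatments of the echo in Ref. [9] have additive errors that are powers of $\hbar$, and the exponentially accurate propagation of Ref. [10] covers only a fraction of $\tau_E$.

Here we treat the missing interval for a fixed analytic perturbation, without any random-phase assumption. We find that a typical echo there is governed by a single complex saddle point. We also show that the merger at $\tau_E$ fails whenever the stretching is nonuniform. It has been noted before that fluctuations of the Lyapunov exponent can separate different averages of $M$ [7,11]. We prove a separation that grows without bound as $\hbar\to0$.

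We first define the model and state the results. The Floquet operator is
$$U_\mu=e^{-i\hat p^2/2\hbar}\,e^{-i[W(x)+\mu V(x)]/\hbar},\qquad U_\pm=U_{\pm\epsilon/2},\tag{2}$$
with $\epsilon=\hbar^\alpha$ and $0<\alpha<1$. The functions $V$ and $W+\kappa x^2/2$ are real analytic and $2\pi$-periodic, and $\kappa$ is a positive integer. We assume that $g=-W''$ satisfies $0<g_-\le g\le g_+$. The classical map
$$x_{k+1}-2x_k+x_{k-1}=-W'(x_k)-\mu V'(x_k),\qquad x_0=q,\quad x_{-1}=q-p,\tag{3}$$
is then an area-preserving Anosov map of the torus for small $\mu$.

We take $\hbar=2\pi/N$ with $N$ even. Then $U_\mu$ acts on periodic functions on the grid $x=k\hbar$, and it commutes with the periodization $(\Pi\psi)_k=\hbar^{1/2}\sum_j\psi(k\hbar+2\pi j)$. The initial state in Eq. (1) is the periodization of
$$\psi(x)=(\pi\hbar)^{-1/4}\exp\big[ip(x-q)/\hbar-(x-q)^2/2\hbar\big].$$
Its norm is $1+O(e^{-c/\hbar})$, a factor that we ignore. An overline denotes the average over $(q,p)$ on the torus.

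To ensure that the nodal lines are simple we require
$$\min_x\,(V'^2+V''^2)>A_1^2+A_2^2,\tag{4}$$
$$A_1=\frac{\|V'\|}{g_-},\qquad A_2=\frac1{1-\rho^2}\left[\rho^2\|V''\|+\frac{\rho^3\|g'\|\,\|V'\|}{(1-\rho^3)(1-\rho)}\right].$$
Here $\rho=1/(1+g_-)$ and $\|\cdot\|$ is the maximum norm. Condition (4) holds for every $V$ with nondegenerate critical points once $\kappa$ is large. A concrete example is
$$W=-\tfrac12\kappa x^2+K\cos x,\qquad V=\cos x,\qquad |K|\le10,\qquad\kappa\ge|K|+2,$$
for which $A_1\le0.5$ and $A_2<0.78$. As in Ref. [4], the perturbation is then a change of $K$.

The results involve the following properties of the orbit at $\mu=0$:
$$J=\partial_qx_n,\quad b=\frac{\partial_px_n}{J},\quad B=\frac1{1+b^2},\quad \xi=-\frac{\partial_\mu x_n}{J},\quad \Sigma=\sum_{k=0}^{n-1}V(x_k).\tag{5}$$
The stretching factor $J$ is typically $e^{\lambda_0n+o(n)}$, while $b$ and $\xi$ are bounded. The parameter $\theta=\epsilon J^2$ passes through unity near $\tau_0=\alpha\tau_E$. We take $\hbar\to0$ and $n\to\infty$ subject to
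$$J(\epsilon+\sqrt\hbar)\le\epsilon^{-\delta},\qquad \delta=\frac1{8\gamma},\qquad\gamma=\frac{\ln(2+g_+)}{\ln(1+g_-)}>1 .\tag{6}$$
This implies $n=O(|\ln\hbar|)$.

The nodal lines are the zeros of $\Sigma_q=\partial_q\Sigma$. At fixed $p$, let $q_c$ be the zero nearest to $q$, let $d=|q-q_c|$, and let $d_2$ be the distance to the second nearest zero. For a small fixed $\sigma>0$ we call $(q,p)$ *regular* if
$$J(d_2-d)\ge\sigma,\qquad Jd\ge\sigma,\qquad|\xi|\ge\sigma .\tag{7}$$
Below, $c$ and $C$ are positive constants independent of $\hbar,n,q,p$, and $\asymp$ means equality up to such factors. They may depend on $\sigma$ where Eq. (7) is used. Each $o(1)$ is uniformly small once the stated limits are approached closely enough.

**Theorem.** *Under these assumptions the irregular points fill a fraction $O(\sigma)$ of the torus. At regular points $d\asymp1/J$ and $|\Sigma_q|\asymp J$. The echo behaves as follows.*

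*(i) Collapse. If $\theta\to0$, then at regular points*
$$\ln M=-[1+o(1)]\,\frac{\epsilon^2\Sigma_q^2}{2B\hbar}+o(1).\tag{8}$$

*(ii) Minimum. If $\theta\asymp1$, then outside a fraction $O(\sigma)$ of the torus*
$$-\ln M\asymp\epsilon/\hbar .\tag{9}$$

*(iii) Revival. If $\theta\to\infty$ and $\hbar J^2\to0$, then at every point that satisfies the first condition in Eq. (7),*
$$M=\frac{2B+o(1)}{\epsilon\,|\Sigma_{qq}(q_c,p)|}\,\exp\left\{-\frac B\hbar\Big[2d^2+\tfrac12\epsilon^2\xi^2+o(d^2+\epsilon^2)\Big]\right\}.\tag{10}$$
*The prefactor is $\asymp1/\theta$.*

*(iv) From the Ehrenfest time on. If $\hbar J^2\ge c$, then at every point*
$$M\le C\,(\hbar/\epsilon)\exp\big(-B\epsilon^2\xi^2/2\hbar\big).\tag{11}$$

Since $d\asymp1/J$, Eq. (10) describes a double-exponential increase. Its exponent does not depend on $\epsilon$ as long as $\epsilon J\ll1$. For $\epsilon\gg\sqrt\hbar$ the term $\epsilon^2\xi^2$ takes over at $2\tau_0$ and produces a plateau. Without that term, Eq. (10) has the form of one term of the sum in Ref. [8]. The term itself is formally contained in the dephasing integral over the Wigner function [6].

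Parts (i)–(iii) combine into a single law. For $n=\nu\tau_E$ with $\max(0,2\alpha-1)<\nu<\min(1,2\alpha+2\alpha\delta)$,
$$\frac{\ln\ln(1/M)}{|\ln\hbar|}\to\max\big\{\min(1-2\alpha+\nu,\;1-\nu),\;1-2\alpha\big\}\tag{12}$$
in probability over $(q,p)$. Thus $\ln\ln(1/M)$ rises with slope $2\lambda_0$ until $\tau_0$ and then falls with slope $-2\lambda_0$. In particular, an algebraically small typical echo is excluded in this range for analytic kicks.

To compare with the average, define $\lambda_1$ by $\overline{J^{-1}}=e^{-\lambda_1n+o(n)}$, as in Ref. [4].

**Corollary.** *Let $\frac12\le\alpha<1$ and $\lambda_1<\lambda_0$. There is a $c>0$ such that, for $\tau_E\le n\le(1+c)\tau_E$,*
$$M\le\hbar^{c}\,\overline M\tag{13}$$
*outside a fraction of the torus that vanishes as $\hbar\to0$. In the example above, $\lambda_1<\lambda_0$ whenever $K\ne0$.*

We begin the proof with the classical orbits, which we label by the initial momentum $p$ and the final position $x=x_n$. Eq. (3) then says that
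$$\Theta(x,p,\mu)=px_0+\sum_{k=0}^{n-1}\Big[\tfrac12(x_{k+1}-x_k)^2-W(x_k)-\mu V(x_k)\Big]\tag{14}$$
is stationary in $x_0,\dots,x_{n-1}$. The Hessian is tridiagonal and diagonally dominant, with a margin close to $g_-$. So there is a unique real solution, and the inverse Hessian is bounded on $\ell^1$ and $\ell^\infty$ uniformly in $n$.

The implicit function theorem in $\ell^\infty$ continues the solution holomorphically to $|{\rm Im}\,x|,|{\rm Im}\,p|,|\mu|\le\eta_0$, with $\eta_0$ independent of $n$. It also gives
$$\sum_k\big(|\partial_xx_k|+|\partial_px_k|\big)\le C,\qquad|\partial_\mu x_k|\le C .$$
Cauchy's estimates bound the higher derivatives.

We regard $w=x_0$, $P=x_n-x_{n-1}$, and $\Phi=\sum_{k<n}V(x_k)$ as functions of $(x,p,\mu)$, and write a prime for $\partial_x$. Then
$$\Theta'=P,\qquad\partial_p\Theta=w,\qquad\partial_\mu\Theta=-\Phi .\tag{15}$$
Omitted arguments are the given $p$ and $\mu=0$. At the end point $X$ of the central orbit,
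$$w=q,\qquad w'=1/J,\qquad\partial_pw=-b,\qquad\partial_\mu w=\xi,\qquad\Phi'=\Sigma_q/J .$$

The ratios $r_k=\partial x_{k-1}/\partial x_k$ at fixed $p$ obey
$$r_0=1,\qquad 1/r_{k+1}=2+g(x_k)-r_k,\qquad w'=r_1r_2\cdots r_n,\tag{16}$$
where $g$ includes the term $-\mu V''$. On real orbits with $\mu=0$ we have $1/(2+g_+)\le r_k\le\rho$ for $k\ge1$. In the complex domain $c\le|r_k|\le\rho_1<1$, if $\eta_0$ is small. Varying Eq. (16) gives $\delta r_{k+1}=r_{k+1}^2(\delta r_k-\delta g_k)$, hence $\sum|\delta r_k|\le C\sum|\delta g_k|$. We obtain the distortion bounds
$$|\partial_x\ln w'|+|\partial_p\ln w'|\le C,\qquad|\partial_\mu\ln w'|\le Cn .\tag{17}$$

Next we locate the nodal lines. Let $\Phi_k(x_k)$ be the sum $\Phi$ after $k$ steps. Differentiation gives
$$\Phi_{k+1}'=r_{k+1}(V'+\Phi_k'),\qquad r_{k+1}'=-r_{k+1}^3(g'-r_k'),$$
$$\Phi_{k+1}''=r_{k+1}^2(V''+\Phi_k'')+r_{k+1}'(V'+\Phi_k').$$
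By induction $|r_k'|\le\rho^3\|g'\|/(1-\rho^3)$, $|\Phi_k'|\le A_1$, and $|\Phi_k''|\le A_2$. By Eq. (4), the function $V'+\Phi_k'$ and its derivative are never small simultaneously. This function is positive at the maximum of $V'$ and negative at its minimum. Therefore
$$|\Phi'|+|\Phi''|\ge c,\tag{18}$$
and consecutive zeros of $\Phi'$ are a distance $\asymp1$ apart.

By Eq. (17), the zeros of $\Sigma_q$ divide each line $p={\rm constant}$ into intervals of length $\asymp1/J$, and $J$ varies by a bounded factor on each interval. The first two conditions in Eq. (7) exclude a fraction $O(\sigma)$ of each interval, around its midpoint and its ends. This also gives the stated orders of $d$, $\Sigma_q$, and $\Sigma_{qq}(q_c,p)$.

For the third condition, run the same recursions backwards from a fixed $x_n$, starting with $r=0$. They show that $G=d\Sigma/dx_0$, taken at fixed $x_n$, satisfies $|G|+|dG/dx_0|\ge c$. They also give $1/b=1+g(x_0)-\partial x_1/\partial x_0\asymp1$. By Eq. (15), $\xi=-\partial_p\Phi=bG$. The area element is $(w'/b)\,dx_0\,dx_n$, and its density has a bounded logarithmic derivative with respect to $x_0$. Hence $|\xi|<\sigma$ on a fraction $O(\sigma)$ of the torus.

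We now turn to the quantum evolution. As in Ref. [12], we describe the stretched packet by a WKB wave function. Here it is needed at complex $x$, with a *multiplicative* error.

We shall repeatedly use the saddle-point formula. Let $a$ and $\phi-\phi(y_*)$ be holomorphic and bounded in a disc of fixed radius about a saddle $y_*$. Suppose that ${\rm Im}[\phi(y)-\phi(y_*)]\ge c|y-y_*|^2$ along a smooth arc that crosses the saddle. The integral along this arc is then
$$\int a\,e^{i\phi/h}dy=\sqrt{2\pi ih/\phi''(y_*)}\;e^{i\phi(y_*)/h}\big[a(y_*)+O(h\sup|a|)\big].\tag{19}$$

Fix $\eta_1\ll\eta\ll\eta_0$. For real $|\mu|\le\epsilon$, $|{\rm Im}\,x|\le\eta$, and $|{\rm Im}\,p|\le\eta_1$, a plane wave on the line evolves into
$$U_\mu^n\,e^{ipx/\hbar}=\sqrt{w'}\,[1+O(n\hbar)]\,e^{i\Theta/\hbar}.\tag{20}$$
We prove this by induction. Step $k+1$ is an integral $(2\pi i\hbar)^{-1/2}\int a_k(y)e^{i\phi(y)/\hbar}dy$, where $a_k$ is the amplitude after $k$ steps and
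$$\phi=\tfrac12(x-y)^2-W(y)-\mu V(y)+\Theta_k(y),\qquad\phi''=2+g-r_k .$$
In the strip, ${\rm Re}\,\phi''\ge1+g_-/2$ and ${\rm Im}\,\phi''=O(\eta)$. On the real axis $|{\rm Im}\,\phi'|\le\eta+C\eta_1$. It follows that $\pm{\rm Im}\,\phi'\ge c$ on the edges ${\rm Im}\,y=\pm\eta$. The saddle $y_*=x_k$ has $|{\rm Im}\,y_*|\le\rho_1\eta+C\eta_1$, so it stays a fixed distance inside the strip.

Take the contour that follows the lower edge from $-\infty$, crosses the strip through $y_*$ at $45^\circ$, and follows the upper edge to $+\infty$. On it
$${\rm Im}[\phi(y)-\phi(y_*)]\ge c\,\omega(|y-y_*|),\qquad\omega(u)\equiv\min(u^2,|u|).$$
By Eq. (17), $|a_k(y)/a_k(y_*)|\le Ce^{C|y-y_*|}$. The contour integral therefore converges absolutely. It equals the Fresnel integral for real $x,p$ and continues it holomorphically. Eq. (19), with $\phi''(y_*)=1/r_{k+1}$, multiplies the amplitude by $\sqrt{r_{k+1}}\,[1+O(\hbar)]$. This completes the induction.

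The evolved packet $\psi_\mu=U_\mu^n\psi$ is a superposition of such waves:
$$\psi_\mu(x)=\frac{(\pi\hbar)^{-1/4}}{\sqrt{2\pi\hbar}}\int d\tilde p\,\sqrt{w'}\,[1+O(n\hbar)]\,e^{i\chi/\hbar},\qquad\chi=\Theta(x,\tilde p,\mu)-\tilde pq+\tfrac i2(\tilde p-p)^2.\tag{21}$$
Put $u_\mu(x)=w(x,p,\mu)-q$, $P_\mu(x)=P(x,p,\mu)$, and $u=u_0$. We need two consequences of Eq. (21).

The first is a global bound. For real $x,y,t,v$, Taylor expansion at the point $(x+iy,\ \tilde p=t+iv)$ gives
$${\rm Im}\,\chi\ge yP_\mu(x)+vu_\mu(x)+\tfrac14(t-p)^2-C(y^2+v^2).$$
Shifting the contour by $v=c\tanh u_\mu(x)$, we find for $|y|\le\eta$
$$|\psi_\mu(x+iy)|\le C\hbar^{-1/4}\exp\big\{-[\,yP_\mu(x)-Cy^2+c\,\omega(u_\mu(x))\,]/\hbar\big\}.\tag{22}$$

The second applies at complex $x$ where $u_\mu$ is small. Let $b_\mu=-\partial_pw(x,p,\mu)$. The saddle lies at $\tilde p-p=u_\mu/(b_\mu-i)+O(u_\mu^2)$. Along the horizontal line through it ${\rm Im}\,\partial_{\tilde p}^2\chi\ge\frac12$, so Eq. (19) gives
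$$\psi_\mu=\frac{1+o(1)}{(\pi\hbar)^{1/4}}\sqrt{\frac{w'}{1+ib_\mu}}\;e^{i\chi_\mu/\hbar},\qquad\chi_\mu=\Theta-pq+\frac{u_\mu^2}{2(b_\mu-i)}+O(u_\mu^3).\tag{23}$$

Since $\arg w'=O(\eta)$, we have $\int|w'||dx|\le C|u|$ along the segment from $X$ to $x$. Eq. (17) then yields
$$b_\mu=b+O(|u|+\epsilon),\qquad u_\mu=u+\mu\xi+O(n\epsilon|u|+\epsilon^2),$$
and it shows that $w'$ depends on $\mu$ only through a factor $1+O(n\epsilon)$. Write $\pm$ for $\mu=\pm\epsilon/2$. Where $u$ is small, the product $\psi_+^*\psi_-$ thus continues to $Ae^{i\Psi/\hbar}$, with $A$ and $\Psi$ holomorphic and
$$\begin{aligned}A&=(\pi\hbar)^{-1/2}\sqrt B\,w'\,[1+o(1)],\\ \Psi&=\epsilon F+iB\big(u^2+\tfrac14\epsilon^2\xi^2\big)+R,\qquad R=O\big(n(|u|+\epsilon)^3\big).\end{aligned}\tag{24}$$
The function
$$F=\frac1\epsilon\int_{-\epsilon/2}^{\epsilon/2}\Phi\,d\mu-bB\xi u$$
is real on the real axis. Its first two derivatives differ from those of $\Phi$ by $O(\epsilon^2+|w'|)$, so $F$ also satisfies Eq. (18).

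On the torus we must include the windings. Poisson summation gives
$$m=\sum_{j,l\in\mathbb Z}\int\psi_+^*(x)\,\psi_-(x+2\pi j)\,e^{2\pi ilx/\hbar}\,dx .\tag{25}$$
We claim that, for small $\Delta$ with $\ell\equiv\min\{\Delta,(1+J\Delta)^{-\gamma}\}\gg\epsilon$,
$$m=\int_{|u|\le\Delta}A\,e^{i\Psi/\hbar}dx+O\big(\hbar^{-C}e^{-c\ell^2/\hbar}\big).\tag{26}$$

The part $|u|>\Delta$ of the term $j=l=0$ is covered by Eq. (22). In any other term, introduce the momentum mismatch
$$Q=P_-(x+2\pi j)+2\pi l-P_+(x),$$
and move the contour to $y=c\tanh Q$. By Eq. (22) the integrand is at most $C\hbar^{-1/2}e^{-cE/\hbar}$, with
$$E=\omega(Q)+\omega(u_+(x))+\omega(u_-(x+2\pi j)).$$
Because $w'\ge C^{-n}\ge\hbar^C$, the sum and integral of $e^{-cE/2\hbar}$ is at most $\hbar^{-C}$. So it suffices to show that $E\ge c\ell^2$. We may set $\mu=0$, which changes $Q$ and $u$ by $O(\epsilon)$. It remains to bound $Q$ from below when $|u(x)|\le\Delta$ and $|u(x+2\pi j)|\le\Delta$.

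Let $x_k$ and $\tilde x_k$ be the orbits that end at $x$ and at $x+2\pi j$. Let $m_k$ be the integer solution of $m_{k+1}+m_{k-1}=(2+\kappa)m_k$ with $m_n=j$ and $m_{n-1}=j+l$. No two consecutive $m_k$ vanish, and $\tilde x_k-2\pi m_k$ is again an orbit. The difference $e_k=\tilde x_k-2\pi m_k-x_k$ has $e_n=0$ and $|e_{n-1}|=|Q|$. By Eq. (3) it grows backwards by at most a factor $2+g_+$ per step.

Take the last $k\le n$ at which $\Delta\,\partial_qx_k$, evaluated on the central orbit, is below a small constant. By Eq. (17), $|\tilde x_i-x_i|\le2$ for $i=k-1,k$. Hence $\max(|e_{k-1}|,|e_k|)\ge2\pi-2$. The choice of $k$ gives $(1+g_-)^{n-k}\le C(1+J\Delta)$. Therefore $|Q|\ge c(1+J\Delta)^{-\gamma}$, which proves Eq. (26). Iterating forwards from the same $k$ shows also that $|u|\le L/J$, for fixed $L$, confines $x$ to a bounded distance from $X$.

We can now evaluate the echo, first for bounded $\theta$. Take $\Delta=s_0/J$ with a small constant $s_0$, so that $\ell\asymp1/J$. Put $s=x-X$ and $\phi=J^2\Psi$. The small parameter in Eq. (19) is $h=\hbar J^2\le C\hbar^{1-\alpha}$. Apply Cauchy's estimate to $R$, on a disc of fixed radius for $R''$ and on the disc $|s|\le\epsilon J$ for $R'(X)$. Eq. (24) then gives
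$$\begin{gathered}{\rm Im}\,\phi(0)=O(\theta^2/J^2),\qquad\phi'(0)=\theta\Phi'(X)+O(\theta/J),\\ \phi''(s)=2iB+\theta\Phi''(X)+O(s)+o(1).\end{gathered}\tag{27}$$

Suppose that $\theta\Phi'(X)\to0$. There is a saddle $s_*\to0$, with
$$\phi(s_*)=\phi(0)-[1+o(1)]\,\phi'(0)^2/2\phi''(0).$$
We move the contour to the horizontal line through $s_*$, along which ${\rm Im}\,\phi''\ge B$. The two vertical connections have ${\rm Im}\,\phi\ge cs_0^2$ and are negligible, as is the error in Eq. (26). Thus
$$M=\frac{2B+o(1)}{|\phi''(s_*)|}\exp\big[-2\,{\rm Im}\,\phi(s_*)/\hbar J^2\big].\tag{28}$$
At a regular point with $\theta\to0$ the prefactor tends to 1, and ${\rm Im}\,\phi(s_*)=[1+o(1)]\,\theta^2\Phi'(X)^2/4B$. This proves (i).

Now let $\theta\asymp1$. At a regular point $|F'|\ge c$ on the integration interval, if $s_0$ is small enough. Shift this interval by a constant $iy$ that has the sign of $F'$, with $|y|\ll s_0$ sufficiently small. On the shifted interval ${\rm Im}\,\phi\ge c|y|-Cy^2-o(1)$, and on the connections ${\rm Im}\,\phi\ge cs_0^2$. Hence $\ln M\le-c\epsilon/\hbar$.

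For the opposite bound we start on a nodal line. There Eqs. (27) and (28) give $\ln M\ge-C-C\epsilon^2/\hbar$. At fixed $p$, the amplitude $m$ extends to an entire function of $q$, with $\bar q$ inserted in the bra. A shift $q\to q+it$ displaces the momenta of the two packets by $\pm t$ and multiplies the product of their norms by $e^{t^2/\hbar}$. Unitarity therefore gives $|m|\le Ce^{({\rm Im}\,q)^2/\hbar}$.

We use Cartan's minimum modulus theorem [13]: if $f$ is holomorphic for $|z|\le2eD$ and $|f|\le e^\Lambda|f(0)|$ there, then $|f(z)|\ge e^{-C_\sigma\Lambda}|f(0)|$ for $|z|\le D$, outside discs whose radii sum to at most $\sigma D$. Apply it about each nodal point, with $D=C/J$ and $\Lambda=C\epsilon/\hbar$. We obtain $\ln M\ge-C\epsilon/\hbar$ outside a fraction $O(\sigma)$ of the adjacent intervals. This proves (ii).

For $\theta\to\infty$ we take
$$\Delta=\epsilon^{-\delta}\big(\epsilon+\sqrt\hbar+1/J\big).$$
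Eq. (6) gives $\Delta\le3\epsilon^{3/8}$ and $(1+J\Delta)^{-\gamma}\ge c\epsilon^{1/4}$, so $\ell=\Delta$. Since $\Delta^2/\hbar\ge\epsilon^{-2\delta}(1+\epsilon^2/\hbar+1/\hbar J^2)$, the error in Eq. (26) is negligible compared with the expressions below.

Move the contour to $x+iy$, with $y=\eta_2F'(x)$ and $\eta_2$ a small constant. Then ${\rm Im}\,F\ge cF'(x)^2$. By Eq. (17), $w'\le C(|u|+1/J)$, so the shift lowers ${\rm Re}\,u^2$ by at most $Cy^2(u^2+J^{-2})$. Because $n\Delta\to0$ and $n\epsilon^3J^2\to0$, we have $R=o(u^2+J^{-2})$. With $\Psi_0=B\epsilon^2\xi^2/4$, and with $u$ and $F'$ evaluated at the real point $x$, it follows that
$${\rm Im}\,\Psi\ge\Psi_0+c\epsilon F'^2+\tfrac12Bu^2-o(J^{-2}).\tag{29}$$
For $|u|\le L/J$, with $L$ fixed, the coefficient $\frac12$ can be replaced by 1, because $J^{-2}\ll\epsilon$. The vertical connections at $|u|=\Delta$ have ${\rm Im}\,\Psi\ge c\Delta^2$ and are negligible.

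By Eq. (18), the integral of $e^{-c\epsilon F'^2/\hbar}$ over any unit interval is $O(\sqrt{\hbar/\epsilon})$. On such an interval $w'$ varies by a bounded factor. So does $|u|$, if the interval is at least a unit distance from $X$. Summing over the intervals and using $w'dx=du$, we find
$$|m|\le C\epsilon^{-1/2}\big(J^{-1}+\sqrt\hbar\big)\exp\big[-\Psi_0/\hbar+o(1/\hbar J^2)\big].\tag{30}$$
This proves (iv).

To prove (iii) we show that the nearest nodal line dominates when $\hbar J^2\to0$. Let $x_c$ be the zero of $\Phi'$ that corresponds to $q_c$. The adjacent zero $z$ of $F'$ satisfies $z-x_c=O(\epsilon^2+1/J)$. We split the contour into three parts.

The part $|u|>L/J$ contributes at most $C\theta^{-1/2}\exp(-\Psi_0/\hbar-cL^2/\hbar J^2)$, by the summation that led to Eq. (30). Since $d\le C/J$, we can fix $L$ so that $cL^2\ge BJ^2d^2+1$.

The second part is $|u|\le L/J$, $|x-z|\ge s_0$, with a constant $s_0\ll\eta_2$. A point of this part may be close to another zero of $\Phi'$, in which case $u^2\ge d^2+c/J^2$ by Eq. (7). Otherwise $|F'|\ge c$, and then $\epsilon F'^2\gg J^{-2}$. In both cases the improved form of Eq. (29) gives
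$${\rm Im}\,\Psi\ge\Psi_0+Bd^2+c/J^2+c\epsilon F'^2 .$$
The first two parts together therefore contribute at most
$$C\theta^{-1/2}\exp\big[-(\Psi_0+Bd^2)/\hbar-c/\hbar J^2\big].\tag{31}$$

On the third part, $|x-z|\le s_0$, we have $\Psi''=\epsilon[\Phi''(x_c)+O(x-z)+o(1)]$. Put $D=\min(1/J,\,d+\epsilon)$, so that $d\le CD$. Since $\epsilon^2/J+J^{-2}$ is small compared with both $1/J$ and $\epsilon$, we have $|u(z)|=d+o(D)$. On the disc $|x-z|\le cJD$, Eq. (24) gives $R=o(D^2)$. Cauchy's estimate then yields $\Psi'(z)=O(D/J)$. There is consequently a saddle $z_*=z+O(1/\theta)$, with $\Psi(z_*)=\Psi(z)+O(D^2/\theta)$, and
$${\rm Im}\,\Psi(z_*)=\Psi_0+Bd^2+o(D^2).\tag{32}$$

Translate this part of the contour by $z_*-z$. Its slope is $\eta_2\Phi''(x_c)+O(s_0)+o(1)$, so along it ${\rm Im}[\Psi-\Psi(z_*)]\ge c\epsilon|x-z_*|^2$. On the short connections at its ends this difference exceeds $c\epsilon$, and they are negligible. Eq. (19) with $h=\hbar/\epsilon$ gives a contribution of modulus
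$$[1+o(1)]\,w'(x_c)\sqrt{\frac{2B}{\epsilon|\Phi''(x_c)|}}\;e^{-{\rm Im}\,\Psi(z_*)/\hbar}.$$
The prefactor is $\asymp\theta^{-1/2}$. Since $D\le1/J$, this contribution exceeds the bound (31) by a factor $e^{c/\hbar J^2}\to\infty$. With $\Sigma_{qq}(q_c,p)=\Phi''(x_c)/w'(x_c)^2$ and $D\le d+\epsilon$, we arrive at Eq. (10). The theorem is proved. Eq. (12) follows by inserting $J=\hbar^{-\nu/2+o(1)}$ and then letting $\sigma\to0$.

We finally prove the corollary. By Eq. (16), $\ln J$ differs by a bounded amount from the Birkhoff sum of the logarithmic unstable stretching rate, which is a Hölder function. The thermodynamic formalism for Anosov maps [14] then shows that
$$\mathcal P(\beta)=\lim_{n\to\infty}n^{-1}\ln\overline{J^{-\beta}}$$
exists and is analytic, with $\mathcal P'(0)=-\lambda_0$ and $\mathcal P(1)=-\lambda_1$. If all periodic orbits have the same Lyapunov exponent, $\mathcal P$ is linear. Otherwise $\mathcal P''>0$ everywhere, and so $\lambda_1<\lambda_0$. In our example the fixed points solve $\kappa x+K\sin x\in2\pi\mathbb Z$ and have trace $2+\kappa+K\cos x$. There is one at $x=0$ and another in $(0,2\pi)$. Their exponents differ if $K\ne0$.

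Let $\tau_E\le n\le(1+c)\tau_E$ with $c<\delta$. All but a vanishing fraction of the torus satisfies Eq. (6) and has $\theta\to\infty$. At regular points Eq. (10) gives $M\le C\theta^{-1}e^{-c/\hbar J^2}$ when $\hbar J^2$ is small, and Eq. (11) applies otherwise. In both cases
$$M\le C\hbar/\epsilon .\tag{33}$$

The average receives a larger contribution from weakly stretched packets, which have not yet reached their own Ehrenfest time. Where $\theta$ is large and $\hbar J^2$ is small, Eq. (10) gives $M\ge c/\theta$ for $d\le\sqrt\hbar$, because $\epsilon\le\sqrt\hbar$. Such points fill a fraction $\asymp J\sqrt\hbar$ of each interval between nodal lines. Hence
$$\overline M\ge c\,\frac{\sqrt\hbar}{\epsilon}\;\overline{J^{-1}\,\mathbb 1\big(C\epsilon^{-1/2}\le J\le c\hbar^{-1/2}\big)}.\tag{34}$$

Under the weight $J^{-\beta}$, Chebyshev's inequality shows that $n^{-1}\ln J$ concentrates at $\lambda(\beta)=-\mathcal P'(\beta)$. Suppose that $n\lambda(\beta)/\lambda_0\tau_E$ stays in a compact subinterval of $(\alpha,1)$. The restricted average in Eq. (34) is then at least
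$$\exp\big\{n[\mathcal P(\beta)-(1-\beta)\lambda(\beta)]+o(n)\big\}.$$
For small $\beta>0$ we have $\lambda(\beta)<\lambda_0$, and the square bracket equals $-\lambda_0+\beta\mathcal P''(0)+O(\beta^2)$. Choose $\beta$ small and then $c\ll\beta$. Since $e^{-\lambda_0\tau_E}=\sqrt\hbar$, the average exceeds $\hbar/\epsilon$ by a fixed power of $1/\hbar$. Comparison with Eq. (33) proves the corollary.

If $\alpha<\lambda(1)/\lambda_0$ we may take $\beta=1$. At the Ehrenfest time this gives the explicit gap
$$\overline M/M\ge\hbar^{-\frac12(1-\lambda_1/\lambda_0)+o(1)}$$
for a typical packet.

A stronger perturbation produces a much larger departure from the average law of Ref. [4], which is a power of $\hbar$ at these times. For $1/(2+2\delta)<\alpha<\frac12$, the range (6) extends beyond $\tau_E$ by a time proportional to $|\ln\hbar|$. Throughout this extension Eq. (11) keeps the typical echo below $\exp(-c\hbar^{2\alpha-1})$. This holds even when the stretching is uniform.

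In summary, the echo of a typical chaotic wave packet collapses as a double exponential and then revives as a double exponential, and we have obtained the constants in both exponents. Reaching the Ehrenfest time does not in general make the average representative. The proof requires uniform hyperbolicity and condition (4), so it does not cover the standard map. At the minimum we have determined $\ln M$ only up to a constant factor, and after $\tau_E$ we have only an upper bound on the typical echo. The time at which the typical and average echoes finally meet remains to be found.

---

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

[2] R. Schack and C. M. Caves, Phys. Rev. Lett. **71**, 525 (1993).

[3] R. A. Jalabert and H. M. Pastawski, Phys. Rev. Lett. **86**, 2490 (2001).

[4] P. G. Silvestrov, J. Tworzydło, and C. W. J. Beenakker, Phys. Rev. E **67**, 025204(R) (2003); nlin/0207002.

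[5] Ph. Jacquod and C. Petitjean, arXiv:0806.0987; A. Goussev, R. A. Jalabert, H. M. Pastawski, and D. A. Wisniacki, arXiv:1206.6348.

[6] J. Vaníček and E. J. Heller, quant-ph/0302192; J. Vaníček, quant-ph/0506142.

[7] W.-G. Wang and B. Li, quant-ph/0412012.

[8] W.-G. Wang, G. Casati, B. Li, and T. Prosen, quant-ph/0407040.

[9] J. Bolte and T. Schwaibold, nlin/0509016; M. Combescure and D. Robert, quant-ph/0510151.

[10] G. A. Hagedorn and A. Joye, math-ph/9911036.

[11] F. M. Cucchietti, H. M. Pastawski, and R. A. Jalabert, cond-mat/0307752.

[12] M. V. Berry and N. L. Balazs, J. Phys. A **12**, 625 (1979); R. Schubert, R. O. Vallejos, and F. Toscano, arXiv:1112.4056.

[13] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, 1964), Chap. I, Theorem 11.

[14] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975); W. Parry and M. Pollicott, Astérisque **187–188** (1990), Chap. 4.
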